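\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\supp}{\mathrm{supp}\,}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\BB}{\mathfrak{B}}
\newcommand{\St}{\mathfrak{S}}
\newcommand{\Sf}{\mathfrak{S}_{\mathrm{f}}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\K}{\mathfrak{K}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\begin{document}
\title{Mutual and coherent informations of commuting quantum systems and the minimal index}
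\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The mutual informations of two complementary channels add up to twice the input entropy. We study two channels whose outputs are arbitrary commuting von Neumann algebras. The identity then acquires a nonnegative third term, defined for all states. Its supremum is shown to be exactly the logarithm of the minimal index of one algebra in the commutant of the other. Nothing is assumed about the types or centres of the algebras, or about the existence of a conditional expectation. The same constant is optimal for the R\'enyi coherent informations of all orders in $[1/2,\infty]$. For spin systems it is the limit of conditional mutual informations of finite regions, in every pure state.
\end{abstract}

\tableofcontents

\section{Introduction}

Information that does not reach the output of a quantum channel passes to its environment. The quantitative form of this principle is the identity
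\begin{equation}\label{HS}
I(\rho,\Phi)+I(\rho,\widetilde{\Phi})=2H(\rho)
\end{equation}
for complementary channels. Holevo and Shirokov \cite[Theorem 1]{HS} proved it for all states and all channels between separable Hilbert spaces.

In (\ref{HS}) the two receivers hold the two factors of a tensor product. In systems with infinitely many degrees of freedom they hold commuting von Neumann algebras $\B$ and $\C$. The equality $\B=\C'$, called Haag duality, may then fail even if $\B$ and $\C$ generate all bounded operators. Our goal is to find exactly how far (\ref{HS}) can fail for such a pair.

Several extensions of (\ref{HS}) are known. For tensor factors the missing term is the conditional mutual information, defined for all states in \cite{Sh}. For $\B=\C'$ and states of finite rank, (\ref{HS}) is the duality of conditional entropy \cite[Lemma 3.1]{LvL}. Bergh, Gao and Rahaman \cite{BGR}, following \cite{Xu,MP}, proved such dualities and their R\'enyi versions relative to any given conditional expectation of finite index. Liu and van Luijk \cite{LvL} considered factors which are generated by matrix algebras and together act irreducibly. They showed that Haag duality is equivalent to the vanishing of a limit of conditional mutual informations.

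Entropic formulas for the index go back to Pimsner and Popa \cite{PP} and Hiai \cite{Hi2}; see also \cite{Te,GJL,LW}, and \cite{FNO} for an interpretation by secret sharing. In these works a conditional expectation is part of the data, and the formulas concern factors or algebras with finite-dimensional centres.

Our main result, Theorem \ref{main}, states that the supremum of the missing term is the logarithm of the minimal index $[\C':\B]$, for \emph{every} commuting pair. For states of finite rank the upper bound is a known type of argument (cf.\ \cite{Xu,LW}). The essential part is the converse, where a conditional expectation with the sharp index is constructed from a bound on the loss of information alone. It combines three earlier ideas: the interpolation proof \cite{W,FHSW} of the Fawzi--Renner inequality \cite{FR}, a minimax argument of the kind used in \cite{KSW}, and the averaging method of Christensen and Sinclair \cite{CS}.

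Section~2 explains the problem in finite dimensions. The missing term is defined in Section~3 and its supremum is found in Section~4. Section~5 treats the R\'enyi coherent informations and optimal reversal. In Section~6 we show that the limit considered in \cite{LvL} always exists and equals the logarithm of the index.

\section{Finite-dimensional case}

Let $\HH=\HH_B\otimes\HH_C\otimes\HH_L$ be finite-dimensional, where $B$ and $C$ belong to the receivers and $L$ is lost. If $R$ purifies a state $\rho$ on $\HH$, then
$$
2H(\rho)-I(R:B)-I(R:C)=I(R:BL)-I(R:B)=I(R:L|B).
$$
This quantity lies between $0$ and $\log(\dim\HH_L)^2$, and the upper value is attained at the maximally mixed state.\footnote{Logarithms are natural. Inner products are linear in the second argument.} The number $(\dim\HH_L)^2$ is also the least $\lambda$ for which $\lambda E-\Id$ is completely positive, where $E$ is the normalized partial trace over $L$. This second description does not require a lost tensor factor.

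\begin{definition}\label{index}
The \emph{minimal index} $[\M:\N]$ of a unital inclusion $\N\subset\M$ of von Neumann algebras is the infimum of all $\lambda$ such that $\lambda E-\Id$ is completely positive for some normal conditional expectation $E$ of $\M$ onto $\N$. It is $+\infty$ if there is no such $\lambda$.
\end{definition}

Such an $E$ is faithful, and the least $\lambda$ for it is the norm of its Kosaki index \cite{BDH,Ko}. So for factors $[\M:\N]$ is the minimal Jones--Kosaki index \cite{J,Ko,Hi1}.

For example, let $\B$ consist of the scalar and $\C$ of the diagonal $n\times n$ matrices. The two mutual informations are $0$ and $H(\rho)$. The missing term is $H(\rho)$, and its maximum is $\log n=\log[\C':\B]$.

Note also that the coherent information $H(B)-H(CL)$ is the mean value of $-\log(\rho_B\otimes\rho_{CL}^{-1})$. Passing to the complementary system inverts the operator $\rho_B\otimes\rho_{CL}^{-1}$. This operator has an analog for every von Neumann algebra, on which the next section is based.

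\section{Mutual information}

From now on $\HH$ is separable, $\St(\HH)$ is the set of density operators and $\Sf(\HH)$ is the subset of those of finite rank. For a von Neumann algebra $\M\subset\BB(\HH)$ we write $\rho_\M$ for the restriction of $\rho$ to $\M$, and $\F(\M)$ for the set of faithful normal states. Araki's relative entropy is denoted by $H(\cdot\|\cdot)$.

\begin{definition}
Let $\rho=\sum_ip_i|e_i\rangle\langle e_i|$, $p_i>0$, be a spectral decomposition. Let $\psi=\sum_i\sqrt{p_i}\,e_i\otimes f_i$, where $\{f_i\}$ is an orthonormal basis of a space $\HH_R$, and let $\omega_\M$ be the state induced by $\psi$ on $\M\otimes\BB(\HH_R)$. The \emph{mutual information} is
$$
I(\rho,\M)=H(\omega_\M\|\rho_\M\otimes\rho_R).
$$
\end{definition}

Any other purification gives the same value. An isometry $V\colon\HH_A\to\HH$ defines the channel $\Phi_\M(\rho)=(V\rho V^*)_\M$, with mutual information $I(\rho,\Phi_\M)=I(V\rho V^*,\M)$. For $\M=\BB(\HH_B)\otimes I_E$ the channels $\Phi_\M$ and $\Phi_{\M'}$ are those in (\ref{HS}). Since $V$ preserves entropy, it suffices to study $I(\rho,\M)$.

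We recall the spatial derivative \cite{Co}, \cite[Section IX.3]{Ta}, \cite[Chapters 4, 5]{OP}. Let $\varphi\in\F(\M)$ and $\chi\in\F(\M')$, and let $\xi_\chi$ be the GNS vector of $\chi$. A vector $\eta\in\HH$ is \emph{$\chi$-bounded} if $y\xi_\chi\mapsto y\eta$, $y\in\M'$, extends to a bounded operator $R(\eta)$. The spatial derivative $A=d\varphi/d\chi$ is a positive nonsingular self-adjoint operator. The $\chi$-bounded vectors form a core for $A^{1/2}$, on which $\|A^{1/2}\eta\|^2=\varphi(R(\eta)R(\eta)^*)$. We use the following standard properties.
\begin{enumerate}
\item[(a)] $d\chi/d\varphi=A^{-1}$.
\item[(b)] The map $x\mapsto A^{it}xA^{-it}$ on $\M$ is the modular group of $\varphi$. For $\tau\in\F(\M)$ the operator $(d\tau/d\chi)^{it}A^{-it}$ is the Connes cocycle $[D\tau:D\varphi]_t\in\M$.
\item[(c)] If a unit vector $\psi$ induces $\omega$ on $\M$ and $\chi$ on $\M'$, then $\|A^{1/2}\psi\|\le1$ and $H(\omega\|\varphi)=-\langle\psi,\log A\,\psi\rangle$, understood as a spectral integral.
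\item[(d)] $d(\varphi\otimes\varrho)/d\chi=A\otimes\varrho$ for a faithful density operator $\varrho$ on $\HH_R$.
\end{enumerate}

For $\rho\in\St(\HH)$ let $e\in\M$ and $e'\in\M'$ be the supports of $\rho_\M$ and $\rho_{\M'}$. The subspace $ee'\HH$ contains $\supp\rho$. The algebras $e\M e$ and $e'\M'e'$ act faithfully on it as each other's commutants, and $\rho$ is faithful on both. Let $\Delta_\M(\rho)$ be $d\rho_\M/d\rho_{\M'}$ on this subspace and the identity on its complement. By (a), (c) and (d),
\begin{equation}\label{Ispat}
\Delta_{\M'}(\rho)=\Delta_\M(\rho)^{-1},\qquad
I(\rho,\M)=-\langle\psi,\log(\Delta_\M(\rho)\otimes\rho_R)\,\psi\rangle .
\end{equation}
For $t>0$ put $g_t(s)=s/(t+s)$ and $k_\M(t,\rho)=\Tr\rho\, g_t(\Delta_\M(\rho))$. Then
\begin{equation}\label{gk}
\log s=\int_0^\infty[g_t(s)-g_t(1)]\frac{dt}{t},\qquad k_\M(t,\rho)+k_{\M'}(1/t,\rho)=1 .
\end{equation}

Whenever a commuting pair of von Neumann algebras $\B,\C\subset\BB(\HH)$ is given, we write
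$$
\N=\B,\qquad \M=\C',\qquad\text{so that}\quad \N\subset\M .
$$

\begin{definition}
The \emph{defect} of the pair $\B,\C$ at a state $\rho\in\St(\HH)$ is
$$
\delta(\rho)=\int_0^\infty[k_\B(t,\rho)+k_\C(1/t,\rho)-1]\frac{dt}{t}
=\int_0^\infty[k_\N(t,\rho)-k_\M(t,\rho)]\frac{dt}{t}.
$$
\end{definition}

The integrand is nonnegative by Lemma \ref{var} below. Hence $\delta(\rho)\in[0,+\infty]$ is defined even if $H(\rho)=+\infty$.

\begin{proposition}\label{three}
The defect is symmetric in $\B$ and $\C$ and lower semicontinuous in the trace norm. For every $\rho\in\St(\HH)$,
\begin{equation}\label{ident}
I(\rho,\B)+I(\rho,\C)+\delta(\rho)=2H(\rho),\qquad I(\rho,\M)=I(\rho,\N)+\delta(\rho).
\end{equation}
\end{proposition}

\begin{proof}
Symmetry follows by the substitution $t\mapsto1/t$. Semicontinuity follows from Lemma \ref{var} and Fatou's lemma.

The commuting operators $X=-\log\Delta_\M(\rho)\otimes I$ and $Y=-I\otimes\log\rho_R$ have a joint distribution in the vector $\psi$. By (\ref{Ispat}),
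$$
I(\rho,\M)=\mathbb{E}(Y+X),\qquad I(\rho,\M')=\mathbb{E}(Y-X),\qquad H(\rho)=\mathbb{E}Y .
$$
By (c) we have $\mathbb{E}e^{-(Y\pm X)}\le1$, so the negative parts of $Y\pm X$ are integrable. The mean values can therefore be added:
\begin{equation}\label{dual}
I(\rho,\M)+I(\rho,\M')=2H(\rho).
\end{equation}

The integrand in (\ref{gk}) has the sign of $\log s$, and $g_t(ps)=g_{t/p}(s)$. So (\ref{Ispat}) and Tonelli's theorem give
$$
I(\rho,\M)=\int_0^\infty G_\M(t)\frac{dt}{t},\qquad
G_\M(t)=g_t(1)-\sum_ip_i\langle e_i,g_{t/p_i}(\Delta_\M(\rho))e_i\rangle,
$$
where the negative part of $G_\M$ is integrable with respect to $dt/t$. The same holds for $\N$. By Lemma \ref{var} every term of the series for $G_\M-G_\N$ is nonnegative. Integrating it term by term, with $t$ replaced by $p_it$ in the $i$-th term, we obtain $\delta(\rho)$. This proves the second equality in (\ref{ident}). Adding $I(\rho,\M')$ to it and using (\ref{dual}) gives the first.
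\end{proof}

\begin{lemma}\label{var}
Let $\rho=\sum_{j=1}^\infty|\Omega_j\rangle\langle\Omega_j|$, $\xi\in\supp\rho$ and $t>0$. Then
\begin{equation}\label{varf}
\langle\xi,g_t(\Delta_\M(\rho))\xi\rangle=\inf\Big\{\big\|\xi-\sum_jx_j\Omega_j\big\|^2+t^{-1}\sum_j\Tr\rho x_jx_j^*\Big\},
\end{equation}
where the infimum is over finitely supported sequences in $\M$. In particular, the left side does not increase when $\M$ is enlarged. The function $\rho\mapsto k_\M(t,\rho)$ is continuous.
\end{lemma}

\begin{proof}
Replacing $x_j$ by $ex_je$ increases neither term in the braces. So we may assume that $\rho_\M$ and $\rho_{\M'}$ are faithful.

Let $\Omega=(\Omega_j)\in\HH\otimes\ell^2$. The closure of $\M'\Omega$ is the GNS space of $\rho_{\M'}$, and the projector $P_\M$ onto it belongs to $\M\otimes\BB(\ell^2)$. Call a bounded operator $x\colon\HH\otimes\ell^2\to\HH$ a \emph{row over $\M$} if its entries lie in $\M$, that is, if it intertwines the actions of $\M'$. The $\rho_{\M'}$-bounded vectors are exactly the vectors $x\Omega$, and $R(x\Omega)$ is the restriction of $x$ to the range of $P_\M$. Hence
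\begin{equation}\label{form}
\|\Delta_\M(\rho)^{1/2}x\Omega\|^2=\Tr\rho\, xP_\M x^* .
\end{equation}
By the spectral theorem, $\langle\xi,g_t(A)\xi\rangle$ is the infimum of $\|\xi-\eta\|^2+t^{-1}\|A^{1/2}\eta\|^2$ over $\eta$ in any core of $A^{1/2}$. Since $x\Omega=xP_\M\Omega$ and $xP_\M x^*\le xx^*$, we get (\ref{varf}) with the infimum over all rows. Truncation reduces it to finitely supported rows.

Now take $\Omega_j=\rho^{1/2}h_j$ for a fixed orthonormal basis $\{h_j\}$, so that $\Omega$ depends continuously on $\rho$. Summing (\ref{varf}) over $\xi=\Omega_i$ gives
$$
k_\M(t,\rho)=\inf\Big\{\|\Omega-x\Omega\|^2+t^{-1}\sum_{i,j}\Tr\rho x_{ij}x_{ij}^*\Big\},
$$
where $x$ runs over matrices with finitely many nonzero entries, all in $\M$. Thus $k_\M(t,\cdot)$ is upper semicontinuous, and so is $k_{\M'}(1/t,\cdot)$. Their sum is constant, so both are continuous (a device taken from \cite[Section 6]{HS}).
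\end{proof}

\section{The relation between mutual informations and the index}

\begin{theorem}\label{main}
Let $\B$ and $\C$ be arbitrary commuting von Neumann algebras on $\HH$. For every isometry $V\colon\HH_A\to\HH$ and every $\rho\in\St(\HH_A)$,
\begin{equation}\label{chan}
I(\rho,\Phi_\B)+I(\rho,\Phi_\C)+\delta(V\rho V^*)=2H(\rho).
\end{equation}
The defect is nonnegative, and
\begin{equation}\label{sharp}
\sup_{\rho\in\St(\HH)}\delta(\rho)=\sup_{\rho\in\Sf(\HH)}\delta(\rho)=\log[\C':\B].
\end{equation}
If this value $c$ is finite, there is a normal conditional expectation $E$ of $\C'$ onto $\B$ such that $e^cE-\Id$ is completely positive.
\end{theorem}

\begin{proof}
Proposition \ref{three} gives (\ref{chan}) and, by semicontinuity, the first equality in (\ref{sharp}). Denote the common supremum by $c$.

\underline{Upper bound}. We use the chain rule \cite[Theorem 5.15]{OP}: if $F$ is a faithful normal conditional expectation onto a subalgebra $\mathcal{A}$, then
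$$
H(\omega\|\varphi\circ F)=H(\omega|_{\mathcal{A}}\|\varphi)+H(\omega\|\omega\circ F)
$$
for normal states $\omega$ and $\varphi$. Let $E\colon\M\to\N$ and $\lambda$ be as in Definition \ref{index}, and let $\rho\in\Sf(\HH)$. Apply the chain rule first to $\Id\otimes\rho_R$ and then to $E\otimes\Id_R$. This gives
\begin{equation}\label{upper}
\begin{aligned}
I(\rho,\M)&\le H(\omega_\M\|(\rho_\N\circ E)\otimes\rho_R)\\
&=I(\rho,\N)+H(\omega_\M\|\omega_\N\circ(E\otimes\Id_R))\le I(\rho,\N)+\log\lambda,
\end{aligned}
\end{equation}
because $\omega_\M\le\lambda\,\omega_\N\circ(E\otimes\Id_R)$. The mutual informations are finite by (\ref{ident}), so $\delta(\rho)\le\log\lambda$. Hence $c\le\log[\M:\N]$.

\underline{Lower bound}. Let $\K$ be the set of all $a\in\BB(\HH)$ for which there is a unital completely positive map $T\colon\M\to\N$, not necessarily normal, such that $x\mapsto T(x)-a^*xa$ is completely positive. This means that
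\begin{equation}\label{K}
\big\|\sum_ix_ia\xi_i\big\|^2\le\sum_{i,j}\langle\xi_i,T(x_i^*x_j)\xi_j\rangle
\end{equation}
for all finite families $x_i\in\M$, $\xi_i\in\HH$. The maps $T$ form a convex set which is compact for pointwise ultraweak convergence. The left side of (\ref{K}) is convex and weakly lower semicontinuous in $a$. Hence $\K$ is a convex set of contractions, compact in the weak operator topology. It is invariant under multiplication by phases. Put
$$
\gamma(\rho)=\max_{a\in\K}\re\Tr\rho a=\max_{a\in\K}|\Tr\rho a|,\qquad\gamma=\inf_{\rho\in\Sf(\HH)}\gamma(\rho).
$$
The set $\Sf(\HH)$ is convex, and $\re\Tr\rho a$ is affine in each variable and continuous in $a$. By the minimax theorem \cite{Fan} there is a single $a\in\K$ with $\re\Tr\rho a\ge\gamma$ for all $\rho\in\Sf(\HH)$, that is, $\re a\ge\gamma I$. Lemma \ref{rec} below and Lemma \ref{aver} in the Appendix now give
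\begin{equation}\label{chain}
e^{-c/2}\le\gamma\le[\M:\N]^{-1/2}.
\end{equation}
This proves (\ref{sharp}). If $c<+\infty$, then Lemma \ref{aver} also provides $E$.
\end{proof}

We turn to the estimate $\gamma(\rho)\ge e^{-\delta(\rho)/2}$ used above. Fix a state $\rho$ of rank $d<+\infty$, its purification $\psi$, and a faithful state $\rho_0\in\St(\HH)$. For $0<\eps\le1/2$ put
\begin{equation}\label{setup}
\sigma=(1-\eps)\rho+\eps\rho_0,\qquad\Delta=\Delta_\M(\sigma),\qquad\Gamma=\Delta_\N(\sigma).
\end{equation}
Operators on $\HH$ act on $\psi$ through the first tensor factor.

\begin{lemma}\label{lines}
The function $f_\eps(z)=\langle\Delta^{-\bar z/2}\psi,\Gamma^{z/2}\psi\rangle$ is defined, bounded and continuous on the strip $|\re z|\le1$, and holomorphic inside it. The derivative $f_\eps'(0)$ is real and tends to $\delta(\rho)/2$ as $\eps\to0$. If $m_\eps(s)=\sup_{t\in\mathbb{R}}|f_\eps(s+it)|$, then
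\begin{equation}\label{3l}
-\log m_\eps(-1)\le f_\eps'(0)\le\theta^{-1}\log m_\eps(\theta),\qquad0<\theta\le1 .
\end{equation}
\end{lemma}

\begin{proof}
Each vector $\eta=\sqrt{p_i}\,e_i$ satisfies $|\eta\rangle\langle\eta|\le\sigma/(1-\eps)$. So it is $\sigma_{\M'}$-bounded with $\|R(\eta)\|^2\le1/(1-\eps)$, and
\begin{equation}\label{moment}
\|(d\tau/d\sigma_{\M'})^{1/2}\psi\|^2\le d/(1-\eps)\le 2d\qquad\text{for all }\tau\in\F(\M).
\end{equation}
The same holds for $\M'$, $\N$ and $\N'$ in place of $\M$. By (a), $\|\Delta^{\pm1/2}\psi\|^2$ and $\|\Gamma^{\pm1/2}\psi\|^2$ are at most $2d$, which gives the first assertion. By (\ref{gk}),
$$
2f_\eps'(0)=\langle\psi,(\log\Gamma-\log\Delta)\psi\rangle=\int_0^\infty\Tr\rho\,[g_t(\Gamma)-g_t(\Delta)]\frac{dt}{t}.
$$
The trace is nonnegative by Lemma \ref{var}. It is at most $2d\min(t,1/t)$, since $g_t(s)\le s/t$ and $1-g_t(s)\le t/s$. It differs from $k_\N(t,\sigma)-k_\M(t,\sigma)$ by at most $2\eps$, so by Lemma \ref{var} it tends to $k_\N(t,\rho)-k_\M(t,\rho)$. Dominated convergence gives $2f_\eps'(0)\to\delta(\rho)$.

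Finally, $f_\eps(0)=1$ and $m_\eps(0)=1$. The three lines theorem gives $|f_\eps(-s)|\le m_\eps(-1)^s$ and $|f_\eps(s)|\le m_\eps(\theta)^{s/\theta}$ for small $s>0$. Take logarithms, divide by $s$ and let $s\to0$.
\end{proof}

The next lemma is a form of the Fawzi--Renner inequality \cite{FR,W,FHSW}.

\begin{lemma}\label{rec}
$\gamma(\rho)\ge e^{-\delta(\rho)/2}$ for every $\rho\in\Sf(\HH)$.
\end{lemma}

\begin{proof}
Let $\Omega$, $P_\M$ and $P_\N$ be as in the proof of Lemma \ref{var}, for the state $\sigma$. Since $\M'\subset\N'$, we have $P_\M\le P_\N$. Let $\xi_\M$ and $J_\M$ be the cyclic vector and the modular conjugation in the GNS representation of $\sigma_\M$, and similarly for $\N$. We claim that for finitely many $x_i\in\M$ and rows $y_i$ over $\M$,
\begin{equation}\label{flip}
\big\|\sum_ix_i\Delta^{1/2}y_i\Omega\big\|=\big\|\sum_iP_\M y_i^*J_\M x_i\xi_\M\big\| .
\end{equation}
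On the right, the entries of $P_\M$ and $y_i^*$ act in the GNS representation.

If $x$ is entire analytic for the modular group, there is $\tilde x\in\M$ with $x\Delta^{1/2}\subset\Delta^{1/2}\tilde x$ and $\tilde x^*\xi_\M=J_\M x\xi_\M$, namely the value of the modular orbit of $x$ at $i/2$. For such elements $x_i$, (\ref{flip}) is (\ref{form}) for the row $\sum_i\tilde x_iy_i$. The general case follows by strong approximation.

Let $v$ be the isometry $n\xi_\N\mapsto n\xi_\M$, $n\in\N$. The Accardi--Cecchini map \cite{AC}
$$
T(x)=J_\N v^*J_\M\,x\,J_\M vJ_\N
$$
is unital and completely positive, and it maps $\M$ into $\N$. Let now the $y_i$ be rows over $\N$. Put $n_{ji}=y_jP_\N y_i^*\in\N$ and $\xi_i=\Gamma^{1/2}y_i\Omega$. Write $T(x_j^*x_i)=\sum_lb_{lj}^*b_{li}$ with $b_{li}\in\N$. Using (\ref{flip}) for $\M$, the inequality $P_\M\le P_\N$, and then (\ref{flip}) for $\N$, we obtain
$$
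\begin{aligned}
\big\|\sum_ix_i\Delta^{1/2}y_i\Omega\big\|^2
&\le\sum_{i,j}\langle\xi_\M,n_{ji}J_\M x_j^*x_iJ_\M\xi_\M\rangle\\
&=\sum_{i,j}\langle\xi_\N,n_{ji}J_\N T(x_j^*x_i)J_\N\xi_\N\rangle
=\sum_l\big\|\sum_iP_\N y_i^*J_\N b_{li}\xi_\N\big\|^2\\
&=\sum_l\big\|\sum_ib_{li}\xi_i\big\|^2=\sum_{i,j}\langle\xi_j,T(x_j^*x_i)\xi_i\rangle .
\end{aligned}
$$
The vectors $y\Omega$, with $y$ a row over $\N$, form a core for the nonsingular operator $\Gamma^{1/2}$. Hence $\Gamma^{1/2}y\Omega\mapsto\Delta^{1/2}y\Omega$ extends to a contraction $a$ on $\HH$ which satisfies (\ref{K}), and $a\Gamma^{1/2}\subset\Delta^{1/2}$.

By (b), $\Delta^{it}$ normalizes $\M$ and $\Gamma^{it}$ normalizes $\N$. So $a_t=\Delta^{-it}a\Gamma^{it}$ belongs to $\K$, with the map $x\mapsto\Gamma^{-it}T(\Delta^{it}x\Delta^{-it})\Gamma^{it}$. Moreover,
$$
f_\eps(-1+2it)=\langle\Delta^{1/2+it}\psi,\Gamma^{-1/2+it}\psi\rangle=\Tr\rho a_t .
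$$
Thus $m_\eps(-1)\le\gamma(\rho)$. Apply (\ref{3l}) and let $\eps\to0$.
\end{proof}

\begin{corollary}
If $\B=\C'$, then $I(\rho,\B)+I(\rho,\C)=2H(\rho)$ for all states. Otherwise the supremum of $2H(\rho)-I(\rho,\B)-I(\rho,\C)$ over $\Sf(\HH)$ is at least $\log2$.
\end{corollary}

\begin{proof}
The first assertion is (\ref{dual}). Let $\N\ne\M$, and let $E$ and $\lambda$ be as in Definition \ref{index}. Choose a self-adjoint $x\in\ker E$ of norm one with $1$ in its spectrum. Then $I+x\le\lambda E(I+x)=\lambda I$, so $\lambda\ge2$.
\end{proof}

For properly infinite algebras classical messages already detect the index. Let $\chi_\M$ and $\chi_\N$ be the Holevo quantities of a finite ensemble of normal states of $\M$ and of its restriction to $\N$.

\begin{corollary}
If $\N$ is properly infinite, then the supremum of $\chi_\M-\chi_\N$ over all finite ensembles equals $\log[\M:\N]$.
\end{corollary}

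\begin{proof}
Purity was not used in (\ref{upper}). Applied to a classical reference system, that estimate gives $\chi_\M-\chi_\N\le\log[\M:\N]$.

Conversely, let $\rho$ have rank $d$. Isometries $s_1,\dots,s_d\in\N$ with $\sum_is_is_i^*=I$ define an isomorphism $x\mapsto[s_i^*xs_j]$ of $\M$ onto $\M\otimes\BB(\HH_R)$ which takes $\N$ onto $\N\otimes\BB(\HH_R)$. Consider the uniform ensemble of the conjugates of $\omega_\M$ by the $d^2$ Weyl operators on $\HH_R$. Its average is $\rho_\M\otimes I/d$. By (c) and (d),
$$
\chi_\M=H(\omega_\M\|\rho_\M\otimes I/d)=I(\rho,\M)-H(\rho)+\log d,
$$
and similarly for $\N$. Hence $\chi_\M-\chi_\N=\delta(\rho)$, and (\ref{sharp}) applies.
\end{proof}

\section{Coherent information}

In this section states have finite rank. As in \cite{HS}, the coherent information is $I^0_c(\rho,\M)=I(\rho,\M)-H(\rho)$. By (\ref{ident}), $\delta(\rho)=-I^0_c(\rho,\B)-I^0_c(\rho,\C)$.

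\begin{definition}
For $0<|\theta|\le1$, $\tau\in\F(\M)$ and $\chi\in\F(\M')$ put
$$
L_\theta(\tau,\chi)=\theta^{-1}\log\|(d\chi/d\tau)^{\theta/2}\psi\|^2,
$$
where $\psi$ purifies $\rho$ and the norm is $+\infty$ outside the domain. The \emph{R\'enyi coherent information} is
$$
I_c^\theta(\rho,\M)=\inf_{\tau\in\F(\M)}\ \sup_{\chi\in\F(\M')}L_\theta(\tau,\chi).
$$
\end{definition}

This is minus the sandwiched conditional entropy of $R$ given $\M$, of order $\alpha=1/(1-\theta)\in[1/2,\infty]$, written in the Araki--Masuda form \cite{BST,BGR}. The values $\theta=1$ and $\theta=-1$ correspond to the min- and max-entropies. Jensen's inequality gives $L_{-1}\le L_\theta\le L_1$. Together with (\ref{moment}) for $\M$ and $\M'$, this shows that $|I_c^\theta(\rho,\M)|\le\log\mathrm{rank}\,\rho$.

Put $\delta_\theta(\rho)=-I_c^\theta(\rho,\B)-I_c^{-\theta}(\rho,\C)$. The duality theorem of \cite{BGR} gives $\delta_\theta=0$ when $\B=\C'$. We do not use that theorem below.

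\begin{theorem}\label{renyi}
For arbitrary commuting von Neumann algebras $\B,\C$ on $\HH$ and every $\theta\in[-1,1]$,
$$
\sup_{\rho\in\Sf(\HH)}\delta_\theta(\rho)=\log[\C':\B].
$$
\end{theorem}

\begin{proof}
The case $\theta=0$ is Theorem \ref{main}. That theorem and the symmetry of $\delta$ give $[\C':\B]=[\B':\C]$, so we may assume $\theta>0$. By (a),
$$
\delta_\theta(\rho)=\sup_{\chi\in\F(\M')}\inf_{\tau\in\F(\M)}L_\theta(\tau,\chi)-\inf_{\tau_1\in\F(\N)}\sup_{\chi_1\in\F(\N')}L_\theta(\tau_1,\chi_1).
$$

\underline{Upper bound}. Let $E$ and $\lambda$ be as in Definition \ref{index}. The dual operator valued weight $E^{-1}\colon\N'\to\M'$ is faithful and normal, and it satisfies \cite{Ko,BDH}
$$
E^{-1}(I)\le\lambda I,\qquad d\chi/d(\tau_1\circ E)=d(\chi\circ E^{-1})/d\tau_1 .
$$
Thus $\chi\circ E^{-1}=\mu\chi_1$ with $\chi_1\in\F(\N')$ and $\mu\le\lambda$, and
$L_\theta(\tau_1\circ E,\chi)=L_\theta(\tau_1,\chi_1)+\log\mu$. Since $\chi$ and $\tau_1$ are arbitrary, $\delta_\theta(\rho)\le\log\lambda$.

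\underline{Lower bound}. Suppose that $\delta_\theta\le c<+\infty$ on $\Sf(\HH)$. Fix $\rho\in\Sf(\HH)$ and use the notation (\ref{setup}). Apply the bound to the normalized reduced state of a nonzero vector $\xi\in\HH\otimes\HH_R$, and choose $\chi=\sigma_{\M'}$ and $\tau_1=\sigma_\N$. This gives
\begin{equation}\label{hom}
\inf_{\tau\in\F(\M)}\|(d\sigma_{\M'}/d\tau)^{\theta/2}\xi\|\le e^{c\theta/2}\sup_{\chi_1\in\F(\N')}\|(d\chi_1/d\sigma_\N)^{\theta/2}\xi\| .
\end{equation}
Let $z=\theta+it$, $\xi=\Gamma^{z/2}\psi$, $\eta=\Delta^{-\bar z/2}\psi$ and $\kappa=(1-\eps)^{-1/2}$. A state is invariant under its modular group. Hence, by (a) and (b), $\Delta^{it/2}\psi$ induces on $\M$ a state majorized by $\kappa^2\sigma_\M$, and $\Gamma^{it/2}\psi$ induces on $\N'$ a state majorized by $\kappa^2\sigma_{\N'}$. Lemma \ref{holder} in the Appendix, applied to $\M$ and to $\N'$, gives
$$
\|(d\tau/d\sigma_{\M'})^{\theta/2}\eta\|\le\kappa,\qquad\|(d\chi_1/d\sigma_\N)^{\theta/2}\xi\|\le\kappa
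$$
for all $\tau\in\F(\M)$ and $\chi_1\in\F(\N')$. By the Cauchy--Schwarz inequality, (a) and (\ref{hom}),
$$
|f_\eps(z)|=|\langle\eta,\xi\rangle|\le\kappa\inf_\tau\|(d\sigma_{\M'}/d\tau)^{\theta/2}\xi\|\le\kappa^2e^{c\theta/2}.
$$
So $f_\eps'(0)\le c/2+2\theta^{-1}\log\kappa$ by (\ref{3l}). Letting $\eps\to0$ we get $\delta(\rho)\le c$. Theorem \ref{main} now gives $\log[\M:\N]\le c$.
\end{proof}

The index also determines how well the restriction from $\M$ to $\N$ can be reversed. For a normal unital completely positive map $T\colon\M\to\N$, let $F(\rho,T)$ be Uhlmann's transition probability (squared fidelity) between $\omega_\M$ and $\omega_\N\circ(T\otimes\Id_R)$.

\begin{proposition}
With $\rho$ running over $\Sf(\HH)$,
$$
\sup_T\inf_\rho F(\rho,T)=\inf_\rho\sup_TF(\rho,T)=[\M:\N]^{-1}.
$$
\end{proposition}

\begin{proof}
For $E$ and $\lambda$ as in Definition \ref{index} we have $\omega_\N\circ(E\otimes\Id_R)\ge\lambda^{-1}\omega_\M$, so $F(\rho,E)\ge\lambda^{-1}$ for all $\rho$.

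Conversely, let $T=U^*\pi(\cdot)U$ be a Stinespring representation. By \cite{Al}, the transition probability between the states of two vectors $\xi,\eta$ in one representation is $\sup|\langle\xi,w\eta\rangle|^2$ over contractions $w$ in the commutant. Apply this to $\psi$ and $U\psi$ in the representation $(\Id\oplus\pi)\otimes\Id_R$. We get $F(\rho,T)=\sup|\Tr\rho W^*U|^2$ over contractions $W$ with $Wx=\pi(x)W$, $x\in\M$. Each $a=W^*U$ satisfies (\ref{K}). Hence $F(\rho,T)\le\gamma(\rho)^2$, and (\ref{chain}) completes the proof.
\end{proof}

\section{On the limit of conditional mutual information}

For spin systems the supremum in Theorem \ref{main} can be computed from any single pure state. The setting is that of \cite{LvL}. Let the commuting algebras $\B$ and $\C$ be generated by increasing sequences $\{\B_n\}$ and $\{\C_n\}$ of unital full matrix algebras, and let $\B\vee\C=\BB(\HH)$. For $m\le n$ put
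$$
\D_m=\B_m\vee\C_m,\qquad\B_{m,n}=\B_m'\cap\B_n,\qquad\C_{m,n}=\C_m'\cap\C_n .
$$
Fix a unit vector $\psi\in\HH$, and write $H(\mathcal{A})$ for the entropy of its state on a full matrix algebra $\mathcal{A}$. The conditional mutual information $I(\D_m:\D_n'\,|\,\B_{m,n})$ is
$$
I_{m,n}=H(\D_m\vee\B_{m,n})+H(\D_m\vee\C_{m,n})-H(\B_{m,n})-H(\C_{m,n}).
$$

\begin{theorem}\label{spin}
For every unit vector $\psi$ the limits $I_m=\lim_{n\to\infty}I_{m,n}$ exist, and
$$
0\le I_m\le\log[\C':\B],\qquad\lim_{m\to\infty}I_m=\log[\C':\B].
$$
\end{theorem}

Theorem A of \cite{LvL}, also proved by approximate recovery, is the statement that the limit is zero exactly when $\B=\C'$, in which case all $I_m$ vanish.

\begin{proof}
Write $\HH=\HH_{B_m}\otimes\HH_{C_m}\otimes\HH_m$, where $\B_m$ and $\C_m$ are the full operator algebras of the first two factors. Let $\B^{(m)}$ and $\C^{(m)}$ be the algebras on $\HH_m$ generated by $\bigcup_n\B_{m,n}$ and $\bigcup_n\C_{m,n}$. Then
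\begin{equation}\label{split}
\N=\B_m\otimes I\otimes\B^{(m)},\qquad\M=\B_m\otimes I\otimes(\C^{(m)})' .
\end{equation}
The conditional expectations of $\M$ onto $\N$ are exactly the maps $\Id\otimes E$, where $E$ is an expectation of $(\C^{(m)})'$ onto $\B^{(m)}$. So the two inclusions have the same index.

The reduced state $\rho_m$ of $\psi$ on $\HH_m$ has finite rank and is purified by $\D_m$. By definition,
$$
I_{m,n}=2H(\rho_m)-I(\rho_m,\B_{m,n})-I(\rho_m,\C_{m,n}).
$$
The relative entropy converges along an increasing generating sequence of subalgebras \cite[Corollary 5.12]{OP}. By (\ref{ident}), $I_m$ therefore exists and is the defect of the pair $\B^{(m)},\C^{(m)}$ at $\rho_m$. Theorem \ref{main} gives $0\le I_m\le\log[\M:\N]$.

It remains to show that $\log[\M:\N]\le c$, where $c=\liminf_mI_m$ may be assumed finite. Apply Lemma \ref{rec} to the pair $\B^{(m)},\C^{(m)}$, and tensor the resulting operator and map with the identity. By (\ref{split}) we get
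$$
a_m\in\K\cap\D_m',\qquad\re\langle\psi,a_m\psi\rangle\ge e^{-I_m/2}.
$$
Let $a\in\K$ be a weak cluster point of $\{a_m\}$ along a subsequence on which $I_m\to c$. It commutes with every $\D_m$, so it is a scalar. Hence $\re a\ge e^{-c/2}I$, and Lemma \ref{aver} gives $[\M:\N]\le e^c$.
\end{proof}

\begin{example}
Consider a pure state of a planar spin system. Let $\B$ be the algebra of a union of $k$ disjoint cones and $\C$ the algebra of its complement. Suppose the state obeys the area law assumed in \cite[Section 2.1]{LvL}, with topological entanglement entropy $\gamma_{\mathrm{top}}$. It is computed there that the limiting conditional mutual information is $2(k-1)\gamma_{\mathrm{top}}$. Theorem \ref{spin} then gives
$$
[\C':\B]=e^{2(k-1)\gamma_{\mathrm{top}}}.
$$
If $\gamma_{\mathrm{top}}$ is the logarithm of the total quantum dimension, the index for two cones is the square of that dimension. A relation of this kind was anticipated in \cite{LvL}.
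\end{example}

\section{Appendix}

The averaging step in the first lemma adapts the method of \cite{CS}.

\begin{lemma}\label{aver}
Let $a\in\K$ and $\re a\ge\gamma I$ with $\gamma>0$. Then there is a normal conditional expectation $E$ of $\M$ onto $\N$ such that $\gamma^{-2}E-\Id$ is completely positive.
\end{lemma}

\begin{proof}
\underline{Dilation}. Let $T$ be as in (\ref{K}). Let $\KK$ be the Hilbert space obtained from the algebraic tensor product $\M\otimes\HH$ with the form $\langle x\otimes\xi,x'\otimes\xi'\rangle=\langle\xi,T(x^*x')\xi'\rangle$. Since $T(\M)\subset\N$, the formulas
$$
\pi(x)(x'\otimes\xi)=xx'\otimes\xi,\qquad\pi'(y)(x'\otimes\xi)=x'\otimes y\xi
$$
define commuting representations of $\M$ and $\N'$. Define $U_0,W\colon\HH\to\KK$ by $U_0\xi=I\otimes\xi$ and $W^*(x\otimes\xi)=xa\xi$. Both are contractions, the second by (\ref{K}), and
$$
U_0y=\pi'(y)U_0,\qquad Wx=\pi(x)W,\qquad W^*U_0=a\qquad(x\in\M,\ y\in\N').
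$$
The closed span of $\pi'(\N')W\HH$ reduces both representations. On it $\pi$ is normal, because $\pi(x)\pi'(y)W\xi=\pi'(y)Wx\xi$. We replace $\KK$ by this subspace and compose $U_0$ with the projector onto it. The three relations are preserved.

\underline{Averaging}. Let $\mathfrak{U}$ be the set of contractions $U\colon\HH\to\KK$ such that $Uy=\pi'(y)U$ for $y\in\N'$ and $\re W^*U\ge\gamma I$. It is convex, compact in the weak operator topology, and contains $U_0$. For a family $m=\{m_j\}$ of partial isometries in $\N$ with $\sum_jm_jm_j^*=I$, put $U^m=\sum_j\pi(m_j)Um_j^*$. The summands have orthogonal ranges, so the series converges strongly and
\begin{equation}\label{av}
\|U^m\xi\|^2\le\sum_j\|Um_j^*\xi\|^2,\qquad\text{while}\qquad\sum_j\|m_j^*\xi\|^2=\|\xi\|^2 .
\end{equation}
Also $W^*U^m=\sum_jm_jW^*Um_j^*$. Hence $\mathfrak{U}$ is invariant under all the maps $U\mapsto U^m$. By Zorn's lemma it contains a minimal nonempty compact convex invariant subset $\mathfrak{U}_0$. We show that $\mathfrak{U}_0$ is a single point.

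Let $z$ be a central projector of $\N$. By (\ref{av}), $\|U^mz\|\le\|Uz\|$. So the sets $\{U\in\mathfrak{U}_0:\|Uz\|\le r\}$ are compact, convex and invariant. By minimality, $\|Uz\|$ has a constant value $r(z)$ on $\mathfrak{U}_0$.

Let $p\ne0$ be a projector in $\N$ with central support $z$. By comparison of projectors there are partial isometries $m_j\in\N$ with $m_j^*m_j\le p$ and $\sum_jm_jm_j^*=z$. Adjoin $I-z$ to this family. For $U\in\mathfrak{U}_0$, (\ref{av}) gives
$$
r(z)=\|U^mz\|\le\|Up\|\le\|Uz\|=r(z).
$$
Thus $\|Up\|=r(z)$ throughout $\mathfrak{U}_0$.

Suppose that $U_1,U_2\in\mathfrak{U}_0$ and $Q=(U_1-U_2)/2\ne0$. The operator $Q^*Q$ commutes with $\N'$, so it lies in $\N$. For some $s>0$ its spectral projector $p$ for $[s,+\infty)$ is nonzero. The parallelogram law gives
$$
\|\tfrac12(U_1+U_2)p\|^2\le r(z)^2-s,
$$
which contradicts the previous paragraph. Hence $\mathfrak{U}_0=\{U\}$. Taking for $m$ a single unitary, we conclude that $\pi(n)U=Un$ for all $n\in\N$.

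\underline{The expectation}. The map $E_0(x)=U^*\pi(x)U$ is normal, completely positive and $\N$-bimodular. Its values commute with $\N'$, so they lie in $\N$. The operator $b=W^*U$ lies in $\N'$. Since $\re b\ge\gamma I$, it is invertible and $\|b^{-1}\|\le\gamma^{-1}$. For $x\in\M$,
$$
W^*\pi'(b^{-1})\pi(x)U=xW^*Ub^{-1}=x .
$$
Therefore $\|\sum_ix_i\xi_i\|\le\gamma^{-1}\|\sum_i\pi(x_i)U\xi_i\|$ for all finite families, which means that $\gamma^{-2}E_0-\Id$ is completely positive. The element $h=E_0(I)$ is central in $\N$, and $\gamma^2I\le h\le I$. So $E=h^{-1}E_0$ is a normal conditional expectation onto $\N$. Since $E-E_0$ is completely positive, so is $\gamma^{-2}E-\Id$.
\end{proof}

\begin{lemma}\label{holder}
Let $\varphi,\tau\in\F(\M)$, $\chi\in\F(\M')$, $A=d\varphi/d\chi$, $A_1=d\tau/d\chi$ and $0<r\le1/2$. Suppose that $\zeta\in\HH\otimes\HH_R$ lies in the domain of $A^{-r}$ and induces on $\M$ a functional majorized by $\kappa^2\varphi$. Then $A^{-r}\zeta$ lies in the domain of $A_1^r$, and $\|A_1^rA^{-r}\zeta\|\le\kappa$.
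\end{lemma}

\begin{proof}
Let $\xi_\varphi$ be the GNS vector of $\varphi$. Let $S$ be the relative modular operator of $\tau$ with respect to $\varphi$, so that $S^{it}\xi_\varphi=[D\tau:D\varphi]_t\,\xi_\varphi$ and $\|S^{1/2}\xi_\varphi\|=1$. By Jensen's inequality, $\|S^r\xi_\varphi\|\le1$. The map $w\colon x\xi_\varphi\mapsto x\zeta$, $x\in\M$, has norm at most $\kappa$. Let $\phi$ be a vector with compact spectral support for $\log A_1$. By (b),
$$
\langle A_1^{\bar z}\phi,A^{-z}\zeta\rangle=\langle\phi,wS^z\xi_\varphi\rangle
$$
for imaginary $z$. Both sides are continuous for $0\le\re z\le r$ and holomorphic inside this strip, so they agree at $z=r$. Hence $|\langle A_1^r\phi,A^{-r}\zeta\rangle|\le\kappa\|\phi\|$. Such vectors $\phi$ form a core for $A_1^r$, and the assertion follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} L. Accardi, C. Cecchini, Conditional expectations in von Neumann algebras and a theorem of Takesaki, J. Funct. Anal. 45 (1982), 245--273.

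\bibitem{Al} P.M. Alberti, A note on the transition probability over $C^*$-algebras, Lett. Math. Phys. 7 (1983), 25--32.

\bibitem{BDH} M. Baillet, Y. Denizeau, J.-F. Havet, Indice d'une esp\'erance conditionnelle, Compositio Math. 66 (1988), 199--236.

\bibitem{BGR} B. Bergh, L. Gao, M. Rahaman, Conditioning on subalgebras -- entropy duality and generalized quantum Stein's lemma in von Neumann algebras, arXiv:2610.00772.

\bibitem{BST} M. Berta, V.B. Scholz, M. Tomamichel, R\'enyi divergences as weighted non-commutative vector-valued $L_p$-spaces, Ann. Henri Poincar\'e 19 (2018), 1843--1867.

\bibitem{CS} E. Christensen, A.M. Sinclair, Module mappings into von Neumann algebras and injectivity, Proc. London Math. Soc. 71 (1995), 618--640.

\bibitem{Co} A. Connes, On the spatial theory of von Neumann algebras, J. Funct. Anal. 35 (1980), 153--164.

\bibitem{Fan} K. Fan, Minimax theorems, Proc. Nat. Acad. Sci. USA 39 (1953), 42--47.

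\bibitem{FHSW} T. Faulkner, S. Hollands, B. Swingle, Y. Wang, Approximate recovery and relative entropy I: general von Neumann subalgebras, Commun. Math. Phys. 389 (2022), 349--397.

\bibitem{FR} O. Fawzi, R. Renner, Quantum conditional mutual information and approximate Markov chains, Commun. Math. Phys. 340 (2015), 575--611.

\bibitem{FNO} L. Fiedler, P. Naaijkens, T.J. Osborne, Jones index, secret sharing and total quantum dimension, New J. Phys. 19 (2017), 023039.

\bibitem{GJL} L. Gao, M. Junge, N. LaRacuente, Relative entropy for von Neumann subalgebras, arXiv:1909.01906.

\bibitem{Hi1} F. Hiai, Minimizing indices of conditional expectations onto a subfactor, Publ. RIMS 24 (1988), 673--678.

\bibitem{Hi2} F. Hiai, Minimum index for subfactors and entropy, J. Operator Theory 24 (1990), 301--336.

\bibitem{HS} A.S. Holevo, M.E. Shirokov, Mutual and coherent informations for infinite-dimensional quantum channels, arXiv:1004.2495.

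\bibitem{J} V.F.R. Jones, Index for subfactors, Invent. Math. 72 (1983), 1--25.

\bibitem{Ko} H. Kosaki, Extension of Jones' theory on index to arbitrary factors, J. Funct. Anal. 66 (1986), 123--140.

\bibitem{KSW} D. Kretschmann, D. Schlingemann, R.F. Werner, A continuity theorem for Stinespring's dilation, J. Funct. Anal. 255 (2008), 1889--1904.

\bibitem{LvL} R. Liu, L. van Luijk, An entropic characterization of Haag duality, arXiv:2609.13550.

\bibitem{LW} R. Longo, E. Witten, A note on continuous entropy, arXiv:2202.03357.

\bibitem{MP} J.M. Mag\'an, D. Pontello, Quantum complementarity through entropic certainty principles, arXiv:2005.01760.

\bibitem{OP} M. Ohya, D. Petz, Quantum Entropy and Its Use, Springer, 1993.

\bibitem{PP} M. Pimsner, S. Popa, Entropy and index for subfactors, Ann. Sci. \'Ecole Norm. Sup. 19 (1986), 57--106.

\bibitem{Sh} M.E. Shirokov, Measures of correlations in infinite-dimensional quantum systems, Sb. Math. 207 (2016), 724--768.

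\bibitem{Ta} M. Takesaki, Theory of Operator Algebras II, Springer, 2003.

\bibitem{Te} T. Teruya, Index for von Neumann algebras with finite dimensional centers, Publ. RIMS 28 (1992), 437--453.

\bibitem{W} M.M. Wilde, Recoverability in quantum information theory, Proc. R. Soc. A 471 (2015), 20150338.

\bibitem{Xu} F. Xu, On relative entropy and global index, arXiv:1812.01119.

\end{thebibliography}

\end{document}
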